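\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\SA}{\mathscr A}
\newcommand{\SG}{\mathscr G}
\newcommand{\CH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}

\title{The index of two-dimensional SPT states\\ from cone algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $G$-invariant invertible states of 2d bosonic
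lattice systems have an index in $H^3(G,U(1))$ which is constant on SPT phases.
The index is the obstruction class of a canonical homomorphism from $G$ to the
outer automorphism group of the von Neumann algebra of a cone. It coincides with
the index of Sopenko. No classification of one-dimensional states is used.
\end{abstract}

\section{Introduction}

Two pure states of an infinite lattice system belong to the same phase if a local
Hamiltonian evolution carries one to the other, possibly after unentangled spins
have been added. A state is invertible if stacking it with a suitable second
state gives the phase of a product state. When a finite group $G$ acts on the
sites and the evolutions have to respect this action, the $G$-invariant
invertible states fall into finer classes, the symmetry protected (SPT) phases.
In two dimensions Chen, Gu, Liu and Wen \cite{CGLW} attached a model to each
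class in $H^3(G,U(1))$, and Else and Nayak \cite{EN} explained how to read the
class off the action of $G$ on an edge.

That this class is an invariant of the phase was proved independently by Ogata
\cite{O} and Sopenko \cite{S}. Both apply the symmetry to a half-plane or a cone,
and then restore the state by an automorphism of the algebra of observables
acting near the boundary. In \cite{S} this automorphism comes from a version of
the theorem that invertible 1d states are trivial \cite{KSY}, whose proof needs
decay estimates for Schmidt coefficients and infinite products of almost local
unitaries. In \cite{O} it comes from a split property, and the resulting cocycle
must then be shown to be independent of a long list of auxiliary choices. A
formulation with conical partitions is given in \cite{S2}. The more recent
treatments \cite{KVW,BDDC,JST} concern states prepared by finite depth circuits,
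so they do not allow tails.

Here we give a proof, in the full generality of \cite{S}, in which the state is
never restored. Let $M$ be the von Neumann algebra of a cone. We look for an
automorphism of $M$ that acts as $g\in G$ near one edge of the cone and trivially
near the other. Since the middle of the cone splits off as a type I factor, such
an automorphism exists and is unique up to inner ones; each statement takes a few
lines. This gives a canonical homomorphism $G\to\Out(M)$, and the index is its
obstruction class. Invariance follows because the index can be computed in any
cone, while an evolution is a product of pieces each of which is inner or misses
some cone. We also show that every cocycle produced by the recipe of \cite{S}
represents this class, which proves Theorem~1 of \cite{S} as stated there. The
only outside inputs are the Lieb--Robinson bound and textbook facts on tensor
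products of factors.

Several ingredients are borrowed. The definition is modeled on the anomaly of a
holomorphic conformal net \cite{Mu,Bi}. The analogy between the SPT index and
the obstruction of Connes and Jones is pointed out in \cite{O2}, and symmetry
defects and boundary von Neumann algebras of lattice states are studied in
\cite{KVW,JST}. Localizing a symmetry by means of type I factors goes back to
quantum field theory \cite{BDL}, and the proof of Lemma~\ref{lma:exist} is an
infinite-dimensional relative of the factorization of cellular automata in
\cite{GNVW}. The calculus of chains is that of \cite{KS,S}, and versions of
Lemma~\ref{lma:factor} appear in \cite{O,NO}; we prove what we need of both.

Section~\ref{sec:prelim} fixes the setting and constructs the automorphisms of
cone algebras. Section~\ref{sec:index} defines the index, proves its invariance
and evaluates it on the models of \cite{CGLW}. The comparison with the formula
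of \cite{S}, on which nothing else depends, is proved in
Appendix~\ref{app:compare}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebra of observables}

The lattice $\Lambda\subset\RR^2$ is a Delone set, or a finite union of such
sets. Each site $j$ carries a matrix algebra $\SA_j$ of uniformly bounded size
$d_j\ge2$.\footnote{Sites with $d_j=1$ can be allowed. The index is defined after
stacking with an auxiliary system on which $G$ acts trivially, and a product
state of qubits can be included in that system. Doing so does not change the
cocycle $\omega$ of Theorem~\ref{thm:compare}.}
For $X\subset\RR^2$ let $\SA_X$ be the $C^*$-tensor product of the $\SA_j$ with
$j\in X$, and let $\SA=\SA_{\RR^2}$. We write $x|_X\in\SA_X$ for the normalized
partial trace of $x\in\SA$ over the complement of $X$, and $B_r(j)$ for the open
disk of radius $r$ around $j$. An observable $x$ is \emph{$f$-localized} at $j$
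if $\|x-x|_{B_r(j)}\|\le f(r)$ for all $r\ge0$. It is \emph{almost local} if this
holds for some $j$ and some $f(r)=O(r^{-\infty})$.

A finite group $G$ acts on every site by a unitary representation. We denote by
$w_g$ the resulting automorphisms of $\SA$, and by $w^X_g$ those which act on the
sites of $X$ only.

Choose a point $o\notin\Lambda$ and write $|j|$ for the distance from $j$ to $o$.
For $a<b<a+2\pi$, the \emph{cone} $[a,b)$ consists of the points whose polar
angle around $o$ lies in this interval. We write $[a',b')\Subset[a,b)$ if
$a<a'<b'<b$.

\subsection{Chains and locally generated paths}

A \emph{chain} $F$ is a uniformly bounded family of self-adjoint observables
$F_j(s)$, $j\in\Lambda$, continuous in $s\in[0,1]$, such that $F_j(s)$ is
$f$-localized at $j$ with one and the same $f(r)=O(r^{-\infty})$. We use the
following standard consequence of the Lieb--Robinson bound (see \cite{NSY} and
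\cite[Lemma A.2]{KS}). There is a unique strongly continuous path of
automorphisms $\alpha_F(s)$ with $\alpha_F(0)=\Id$ and
\[
\frac{d}{ds}\,\alpha_F(s)(x)=i\,\alpha_F(s)\Big(\sum_j[F_j(s),x]\Big)
\]
for almost local $x$. If $x$ is $f$-localized at $j$ with $f=O(r^{-\infty})$,
then $\alpha_F(s)^{\pm1}(x)$ is $f'$-localized at $j$, where $f'=O(r^{-\infty})$
depends only on $f$ and $F$.

In particular, for any chain $H$ the observables $\alpha_F(s)^{\pm1}(H_j(s))$
form a chain $\alpha_F^{\pm1}(H)$. When applied to an observable, $\alpha_F$
means $\alpha_F(1)$. Differentiation shows that $\alpha_F(s)\alpha_H(s)$ is
generated by $FH:=H+\alpha_H^{-1}(F)$. With this product the chains form the
group $\SG$ of locally generated paths. The inverse is $H^{-1}=-\alpha_H(H)$, so
\begin{equation}\label{eq:quot}
FH^{-1}=\alpha_H(F-H).
\end{equation}

For a nonempty $L\subset\RR^2$, let $\SG_L$ be the subgroup of chains with
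$\sup_s\|F_j(s)\|=O(\dist(j,L)^{-\infty})$. By \eqref{eq:quot}, $F-H\in\SG_L$
implies $FH^{-1}\in\SG_L$. When $L$ is a point, this subgroup does not depend on
the point, and we call it $\SG_o$. For $n\in\SG_o$ the sum $P(s)=\sum_jn_j(s)$
converges in norm, so $\alpha_n$ is inner. Explicitly, $\alpha_n=\Ad V(n)$, where
$\Ad U(x)=UxU^*$ and $V(n)$ is the value at $s=1$ of the solution of
\begin{equation}\label{eq:V}
dV/ds=iVP,\qquad V|_{s=0}=1 .
\end{equation}

A chain is \emph{supported} in $X$ if all its terms lie in $\SA_X$. Such chains
form a subgroup, and they generate automorphisms of $\SA_X$ extended by the
identity. Chains with disjoint supports commute, and their product is their sum.
Any chain $F$ has a truncation $F^X$ supported in $X$, with $F^X_j=F_j|_X$ for
$j\in X$ and $F^X_j=0$ otherwise. Partial traces are contractions, so
\begin{equation}\label{eq:tail}
\|F_j-F_j^X\|\le2f(r)\qquad\text{if }B_r(j)\subset X,\ r>0 .
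\end{equation}

\begin{lemma}\label{lma:trunc}
Let $E_1,\dots,E_m$ be disjoint cones. Let $\ell_i$ be a curve going to infinity
with a limiting direction in the interior of $E_i$, and let $L=\bigcup_i\ell_i$.
Then every $D\in\SG_L$ equals $nD^{E_1}\cdots D^{E_m}$ for some $n\in\SG_o$, and
$D^{E_i}\in\SG_{\ell_i}$.
\end{lemma}

\begin{proof}
There is $\delta>0$ such that, for large $|j|$, the disk $B_{\delta|j|}(j)$ lies
in $E_i$ whenever it meets $\ell_i$. If this disk misses $L$, then $D_j$ and all
$D_j^{E_i}$ are $O(|j|^{-\infty})$. Otherwise \eqref{eq:tail} applies with
$r=\delta|j|$. Hence $D-\sum_iD^{E_i}\in\SG_o$, and \eqref{eq:quot} gives the
first claim. The second holds because a distant site $j\in E_i$ satisfies
$\dist(j,L)\ge\min(\dist(j,\ell_i),\delta|j|)$ and $\dist(j,\ell_i)\le2|j|$.
\end{proof}

By a \emph{cut} we mean $m\ge2$ rays from $o$, which divide the plane into cones
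$S_1,\dots,S_m$, together with disjoint cones $E_1,\dots,E_m$, the $i$-th of
which has the direction of the $i$-th ray in its interior. We call the $E_i$ the
\emph{seams}. They may be arbitrarily narrow.

\begin{lemma}\label{lma:factor}
Given a cut, every chain can be written as
\[
F=n\,D_1\cdots D_m\,H_1\cdots H_m
\]
with $n\in\SG_o$, with $D_i$ supported in $E_i$ and with $H_i$ supported in
$S_i$. If the terms of $F$ are $G$-invariant, so are those of all the factors.
\end{lemma}

\begin{proof}
Put $H_i=F^{S_i}$ and let $L$ be the union of the rays. By \eqref{eq:tail} we
have $F-\sum_iH_i\in\SG_L$, so Lemma~\ref{lma:trunc} applies to
$D=F(H_1\cdots H_m)^{-1}$. Truncations, products and inverses all preserve
$G$-invariance.
\end{proof}

\subsection{States and phases}

A state $\Psi$ is \emph{short-range entangled} (SRE) if $\Psi\circ\alpha_F$ is a
pure product state for some chain $F$. The \emph{stack} of two states is their
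tensor product. A state $\psi$ is \emph{invertible} if $\psi\otimes\psi'$ is SRE
for some state $\psi'$ of another system; unentangled ancillas are counted as
part of $\psi'$. An \emph{SPT state} is a $G$-invariant invertible state.

Two SPT states are in the same \emph{SPT phase} if, after each is stacked with a
$G$-invariant pure product state, they are related by $\alpha_F$ for a chain $F$
with $G$-invariant terms. It would be equivalent to ask that every $\alpha_F(s)$
commute with the symmetry, as one sees by averaging $F$ over $G$.

\subsection{Cone algebras}

Let $\Psi$ be an SRE state. We let $\SA$ act on the GNS Hilbert space $\CH$ of
$\Psi$, which is separable, and denote the cyclic vector by $\Omega$. Put
$M_X=(\SA_X)''$. These algebras commute for disjoint sets, and
$M_{X\cup Y}=M_X\vee M_Y$. Each $M_X$ is a factor, because its center commutes
with $\SA$ and $\Psi$ is pure.

We need three facts about von Neumann algebras \cite[Chapters IV and V]{T}.
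\begin{itemize}
\item[(a)] Automorphisms of a type I factor $N$ are inner. If $Q$ commutes with
$N$, then $N\vee Q=N\otimes Q$. All infinite-dimensional type I factors on $\CH$
are isomorphic.
\item[(b)] If $Q_i\subset M_i$, then
$(Q_1\otimes Q_2)'\cap(M_1\otimes M_2)=(Q_1'\cap M_1)\otimes(Q_2'\cap M_2)$.
\item[(c)] If $P_1\otimes P_2$ is a type I factor, then so are $P_1$ and $P_2$.
\end{itemize}

\begin{lemma}\label{lma:split}
Given a cut, there is $\beta\in\Aut(\SA)$ such that the factors
$\tM_X=\beta(\SA_X)''$ have the following properties.
\begin{itemize}
\item[(i)] $\tM_X=M_X$ if every seam lies inside $X$ or outside $X$.
\item[(ii)] Each $\tM_{S_i}$ is of type I, and $\tM_X=\bigotimes_i\tM_{X\cap S_i}$
for every $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $F$ such that $\Psi\circ\alpha_F$ is a pure product state. Factor it by
Lemma~\ref{lma:factor} and put $\beta=\alpha_{D_1}\cdots\alpha_{D_m}$. Then (i)
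is clear. In the GNS representation of a pure product state every $\SA_X$
generates a type I factor. Hence
\[
\alpha_F(\SA_{S_i})''=V(n)\,\tM_{S_i}\,V(n)^*
\]
is a type I factor. By (a) the $\tM_{S_i}$ generate their tensor product, and so
do their subalgebras $\tM_{X\cap S_i}$.
\end{proof}

\begin{lemma}\label{lma:unique}
Let $E\Subset R_1\subset R$ be cones. Every automorphism of $M_R$ which is
trivial on $M_{R\setminus E}$ is inner. Moreover,
$(M_{R\setminus E})'\cap M_R\subset M_{R_1}$.
\end{lemma}

\begin{proof}
Cut along the two edges of a cone $S$ with $E\Subset S\Subset R_1$, taking the
seams inside $R_1\setminus E$. By Lemma~\ref{lma:split},
\[
M_R=N\otimes Q,\qquad N=\tM_S\subset M_{R_1},\qquad
Q=\tM_{R\setminus S}\subset M_{R\setminus E},
\]
with $N$ of type I. Since $Q$ is a factor, $Q'\cap M_R=N$, which gives the second
claim. An automorphism that is trivial on $Q$ preserves $Q'\cap M_R=N$. By (a) it
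equals $\Ad u$ on $N$ for some $u\in N$, and then it equals $\Ad u$ on
$N\otimes Q$.
\end{proof}

\subsection{Defect automorphisms}

Suppose now that $\Psi$ is also $G$-invariant. An automorphism of $\SA$ that
preserves $\Psi$ is implemented by a unitary fixing $\Omega$. Thus $w_g$ extends
to $B(\CH)$, and it preserves every $M_X$.

Let $E=[a',b')\Subset R=[a,b)$. The set $R\setminus E$ consists of two
\emph{collars}, $C_-=[a,a')$ and $C_+=[b',b)$. A \emph{$g$-defect} on $R$ with
\emph{core} $E$ is an automorphism $\theta$ of $M_R$ such that
\[
\theta=\Id\ \text{ on }M_{C_-},\qquad\theta=w_g\ \text{ on }M_{C_+}.
\]
The core can always be enlarged, so finitely many defects on $R$ have a common
core.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\fill[blue!12] (0,0)--(-72:5) arc(-72:72:5)--cycle;
\foreach \t in {-28,0,28}{
  \fill[gray!45] (0,0)--(\t-3:5) arc(\t-3:\t+3:5)--cycle;
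  \draw (0,0)--(\t:5);}
\fill[gray!45] (0,0)--(177:3) arc(177:183:3)--cycle;
\draw (0,0)--(180:3);
\draw[very thick] (-72:5)--(0,0)--(72:5);
\draw[dashed] (-40:5)--(0,0)--(40:5);
\node at (-72:5.5){$a$};  \node at (72:5.5){$b$};
\node at (-40:5.5){$a'$}; \node at (40:5.5){$b'$};
\node at (-28:5.5){$t_1$};\node at (0:5.5){$t_2$};
\node at (28:5.5){$t_3$}; \node at (180:3.5){$t_4$};
\node at (-54:3.9){$Q_-$};\node at (-14:3.9){$N_-$};
\node at (14:3.9){$N_+$}; \node at (54:3.9){$Q_+$};
\end{tikzpicture}
\caption{The cut used in Lemma~\ref{lma:exist}. The seams are gray, and the core
lies between the dashed rays.}\label{fig:cut}
\end{figure}

\begin{lemma}\label{lma:exist}
For all cones $E\Subset R$ and every $g\in G$ there is a $g$-defect on $R$ with
core $E$.
\end{lemma}

\begin{proof}
Write $w=w_g$. Cut at angles $a'<t_1<t_2<t_3<b'$ and $t_4\in(b,a+2\pi)$, with
seams $[t_i-\eps,t_i+\eps)$, as in Fig.~\ref{fig:cut}. Take $\eps$ so small that
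there are gaps between the seams, the first three lie in $E$, and the last one
misses $R$. Lemma~\ref{lma:split} gives
\[
M_R=M_-\otimes M_+,\qquad M_-=Q_-\otimes N_-,\qquad M_+=N_+\otimes Q_+,
\]
where $Q_-,N_-,N_+,Q_+$ are the factors $\tM_X$ of the cones $[a,t_1)$,
$[t_1,t_2)$, $[t_2,t_3)$, $[t_3,b)$. The factors $N_\pm$ are of type I, and
$M_{C_\pm}\subset Q_\pm$.

We have $Q_+\subset M_{[t_3-\eps,b)}\subset M_+$, and $w$ preserves the algebra
in the middle. So $w(Q_+)\subset M_+$, and likewise $w(Q_-)\subset M_-$. Put
$P_\pm=w(Q_\pm)'\cap M_\pm$. By (b),
\[
P_-\otimes P_+=w(Q_-\vee Q_+)'\cap M_R=w(N_-\otimes N_+).
\]
Hence $P_+$ is a type I factor, by (c). It also follows that the subalgebras
$P_\pm\vee w(Q_\pm)$ of $M_\pm$ together generate $w(M_R)=M_-\otimes M_+$.
Applying a normal state of $M_-$ to the first tensor factor, we get
\[
M_+=P_+\vee w(Q_+)=P_+\otimes w(Q_+).
\]

The algebra $M_{[t_2+\eps,t_3-\eps)}$ is infinite-dimensional and lies in $N_+$.
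It commutes with $Q_+$ and is preserved by $w$, so it lies in $P_+$ as well. By
(a) there is an isomorphism $\varphi\colon N_+\to P_+$. Then
\[
\theta=\Id\otimes\,\varphi\otimes w\colon\quad
M_-\otimes N_+\otimes Q_+\longrightarrow M_-\otimes P_+\otimes w(Q_+)
\]
is the required automorphism of $M_R$.
\end{proof}

\begin{remark}
The isomorphism $\varphi$ is arbitrary, and $\theta$ need not preserve the state
or the subalgebra $\SA_R$. This freedom is what makes it unnecessary to
disentangle a one-dimensional state.
\end{remark}

\section{The index for 2d SPT states}\label{sec:index}

\subsection{Definition}

Let $\psi$ be an SPT state. Choose an auxiliary state $\psi'$ such that
$\Psi=\psi\otimes\psi'$ is SRE, and let $G$ act trivially on the auxiliary
system. Choose a cone $R$ and, for each $g$, a $g$-defect $\theta_g$ on $R$ for
the state $\Psi$.

Both $\theta_g\theta_h\theta_{gh}^{-1}$ and the quotient of any two $g$-defects
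are trivial on a pair of collars, so they are inner by Lemma~\ref{lma:unique}.
Therefore
\[
G\longrightarrow\Out(M_R),\qquad g\longmapsto[\theta_g],
\]
is a homomorphism, and it does not depend on the choice of defects.

We recall the obstruction class of such a homomorphism \cite{EM,J}. Let
$\theta_g$ be any representatives, and choose unitaries $u_{g,h}\in M_R$ with
$\theta_g\theta_h=\Ad u_{g,h}\circ\theta_{gh}$. Since $M_R$ is a factor, the two
ways of bracketing $\theta_g\theta_h\theta_k$ give
\begin{equation}\label{eq:c}
\theta_g(u_{h,k})\,u_{g,hk}=c(g,h,k)\,u_{g,h}\,u_{gh,k},\qquad c(g,h,k)\in U(1).
\end{equation}
Reducing $\theta_g(\theta_h(u_{k,l})u_{h,kl})\,u_{g,hkl}$ to
$u_{g,h}u_{gh,k}u_{ghk,l}$ in the two possible orders shows that $c$ is a
3-cocycle. Changing the phases of the $u_{g,h}$ multiplies $c$ by a coboundary.
If $\theta_g$ is replaced by $\Ad v_g\circ\theta_g$, then the unitaries
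$v_g\theta_g(v_h)u_{g,h}v_{gh}^*$ give the same $c$. So the class of $c$ depends
only on the homomorphism, and we define
\[
\ind(\psi)=[c]\in H^3(G,U(1)).
\]

\begin{theorem}\label{thm:main}
The class $\ind(\psi)$ is determined by $\psi$. It is the same for all cones $R$,
all apexes $o$ and all auxiliary states $\psi'$.
\end{theorem}

\begin{proof}
\emph{The cone.} Any two cones with apex $o$ are linked by a sequence of
inclusions, so let $R_1\subset R$. Take defects $\theta_g$ on $R$ with a core
$E\Subset R_1$, and put $Z=(M_{R\setminus E})'\cap M_R$. By
Lemma~\ref{lma:unique} we have $M_E\subset Z\subset M_{R_1}$, so
$M_{R_1}=Z\vee M_{R_1\setminus E}$. Each $\theta_g$ preserves $M_{R\setminus E}$,
hence $Z$, and it preserves $M_{R_1\setminus E}$. It therefore restricts to a
$g$-defect on $R_1$. The unitaries $u_{g,h}$ lie in $Z$, so \eqref{eq:c} gives
the same cocycle for $R_1$ as for $R$.

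\emph{The apex.} Suppose that the line through two apexes $o$ and $o'$ contains
no site. A half-plane bounded by this line is a cone for both, and it has the
same defects for both. Indeed, a narrow collar for one apex leaves a given collar
for the other at most in a thin triangle along the segment $oo'$, and a
sufficiently thin triangle contains no site. Any two apexes are joined by two
such steps, through a generic third point.

\emph{The auxiliary state.} For a stack of two $G$-invariant SRE states we may
use the tensor products of the defects and of the unitaries $u_{g,h}$. So the
cocycles multiply. If $G$ acts trivially, we may take $\theta_g=\Id$ and $c=1$.
Now we argue as in \cite{S}. Let $\psi''$ be a second auxiliary state, and let
$\psi^\circ$ be a copy of $\psi$ with trivial action. Then
\[
(\psi\otimes\psi')\otimes(\psi^\circ\otimes\psi'')\cong
(\psi\otimes\psi'')\otimes(\psi^\circ\otimes\psi').
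\]
All four brackets are SRE, and $G$ acts trivially on the second bracket of each
side. So $\psi\otimes\psi'$ and $\psi\otimes\psi''$ give the same class.
\end{proof}

We now recall the cocycle of \cite{S}. Let $A$ be a cone-like region. Its
boundary consists of two curves $\ell_+$ and $\ell_-$, which start at a common
point and have distinct limiting directions, and $A$ lies counterclockwise from
$\ell_+$. Form the semidirect product $\SG\rtimes G$ with $gFg^{-1}=w^A_g(F)$. It
acts on $\SA$ by $\alpha_{Fg}=\alpha_F\circ w_g^A$. The data chosen in \cite{S}
are chains $K_g\in\SG_{\partial A}$ and $\ups^\pm_{g,h}\in\SG_{\ell_\pm}$ such
that, with $\rho_g=K_g\,g$,
\begin{equation}\label{eq:data}
\rho_g\rho_h\rho_{gh}^{-1}=\ups^-_{g,h}\ups^+_{g,h},\qquad
\Psi\circ\alpha_{\rho_g}=\Psi=\Psi\circ\alpha_{\ups^+_{g,h}} .
\end{equation}
Our $\ups^\pm_{g,h}$ are the paths $\tilde\ups_\pm^{(g,h)}$ of \cite{S}, which
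include the corrections $N^{(g,h)}$. For families $r_g$ and $y_{g,h}$ in any
group, put
\[
\Delta(r,y)_{g,h,k}=y_{g,h}\,y_{gh,k}\,y_{g,hk}^{-1}\;r_g\,y_{h,k}^{-1}\,r_g^{-1}.
\]

\begin{theorem}\label{thm:compare}
For every cone-like region $A$ and all data \eqref{eq:data}, the chains
$\iota_{g,h,k}=\Delta(\rho,\ups^+)_{g,h,k}$ lie in $\SG_o$, and
\[
\omega(g,h,k)=\Psi\big(V(\iota_{g,h,k})\big)
\]
is a $U(1)$-valued 3-cocycle representing $\ind(\psi)$. In particular, $[\omega]$
is independent of $A$, of the chains $K$ and of the corrections $N$.
\end{theorem}

The proof is in Appendix~\ref{app:compare}.

\begin{remark}
The last assertion is Theorem~1 of \cite{S}. That paper has to prove that data
\eqref{eq:data} exist before it has an index at all, and this is the purpose of
its appendix. Here the index is defined for every SPT state without such data, so
we neither use nor reprove their existence.
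\end{remark}

\subsection{Basic properties}

\begin{prop}\label{prop:stack}
For SPT states $\psi_1$ and $\psi_2$ we have
$\ind(\psi_1\otimes\psi_2)=\ind(\psi_1)\ind(\psi_2)$.
\end{prop}

\begin{proof}
Use the auxiliary state $\psi_1'\otimes\psi_2'$ and tensor products of defects.
\end{proof}

\begin{prop}\label{prop:phase}
The index is constant on each SPT phase.
\end{prop}

\begin{proof}
A $G$-invariant pure product state is preserved by $w_g^{C_+}$. These
automorphisms give defects with $u_{g,h}=1$, so its index is trivial. By
Proposition~\ref{prop:stack}, stacking with such a state does not change the
index.

It remains to compare $\Psi$ with $\Psi\circ\alpha_F$, where $\Psi$ is
$G$-invariant and SRE, and $F$ has $G$-invariant terms. By
Lemma~\ref{lma:factor} we may assume that $F$ lies in $\SG_o$ or is supported in
a cone. The GNS representation of $\Psi\circ\alpha_F$ is $x\mapsto\alpha_F(x)$ on
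$\CH$. In the first case it is unitarily equivalent to that of $\Psi$. In the
second case the two representations agree on $\SA_R$, where $R$ is the
complementary cone. The definition of the index uses only the representation of
$\SA_R$ and the action of $G$ on $\SA_R$, so in both cases the indices agree.
\end{proof}

\subsection{Example}

Every class in $H^3(G,U(1))$ is the index of a state. We check this on the models
of \cite{CGLW}, adapting the computation in \cite{S}. Let $\nu$ be a 3-cocycle,
that is,
\begin{equation}\label{eq:nu}
\nu(lg,h,k)\,\nu(l,g,hk)=\nu(g,h,k)\,\nu(l,g,h)\,\nu(l,gh,k).
\end{equation}
Put $\chi_g(l,m)=\nu(lm^{-1},m,g)$. Equation \eqref{eq:nu} for the quadruple
$(lm^{-1},m,g,h)$ reads
\begin{equation}\label{eq:chi}
\chi_g(l,m)\,\chi_h(lg,mg)=\frac{\nu(l,g,h)}{\nu(m,g,h)}\,\chi_{gh}(l,m).
\end{equation}

Each site of $\mathbb Z^2$ carries the space of functions of four variables
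$l_1,l_2,l_3,l_4\in G$. These belong to the plaquettes lying northeast,
northwest, southwest and southeast of the site, in this order. By \eqref{eq:chi},
\[
(U_gf)(l_1,l_2,l_3,l_4)=
\frac{\chi_g(l_2,l_1)\,\chi_g(l_3,l_2)}{\chi_g(l_3,l_4)\,\chi_g(l_4,l_1)}\,
f(l_1g,l_2g,l_3g,l_4g)
\]
is a representation of $G$. Let $\Psi$ be the product over plaquettes of the
vectors $|G|^{-1/2}\sum_l|l,l,l,l\rangle$. Commuting plaquette unitaries
disentangle it, so it is SRE. It is also $G$-invariant. The shift by $g$ fixes
each plaquette vector, the four phases at a site belong to the four bonds leaving
it, and the product of the phases at the two ends of a bond fixes $\Omega$.

Consider the on-site automorphism which conjugates by $U_g$ at the sites $(x,y)$
with $y>0$, does nothing for $y<0$, and for $y=0$ conjugates by
\[
(T_gf)(l_1,l_2,l_3,l_4)=\chi_g(l_2,l_1)\,f(l_1g,l_2g,l_3,l_4).
\]
It shifts whole plaquettes and contains both phases of every bond it involves, so
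it too preserves $\Psi$. Take $o=(\frac12,\frac12)$ and $R=\{x>\frac12\}$. Our
automorphism then defines a $g$-defect $\theta_g$ on $R$, implemented by a
unitary fixing $\Omega$.

By \eqref{eq:chi}, $T_gT_hT_{gh}^{-1}$ is multiplication by
$\nu(l_2,g,h)/\nu(l_1,g,h)$. Write $l_{a,x}$ for the variables at $(x,0)$, and
put $l=l_{2,1}$. Regrouping the factors by plaquettes, we may take
\[
u_{g,h}=\nu(l,g,h)\,z_{g,h},\qquad
z_{g,h}=\prod_{x\ge1}\frac{\nu(l_{2,x+1},g,h)}{\nu(l_{1,x},g,h)} .
\]
The factors of $z_{g,h}$ act on different plaquettes and fix $\Omega$, so their
product converges strongly to a unitary in $M_R$. All $z_{g,h}$ and
$\theta_g(z_{h,k})$ fix $\Omega$ and commute with functions of $l$, and
$\theta_g(\nu(l,h,k))=\nu(lg,h,k)$. Applying \eqref{eq:c} to $\Omega$ therefore
gives
\[
\nu(lg,h,k)\,\nu(l,g,hk)\,\Omega=c(g,h,k)\,\nu(l,g,h)\,\nu(l,gh,k)\,\Omega .
\]
By \eqref{eq:nu} we get $c=\nu$, that is, $\ind(\Psi)=[\nu]$.

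\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:compare}}\label{app:compare}

We first check two properties of the unitaries $V(n)$, which are noted in
\cite{S}.

\begin{lemma}\label{lma:V}
The map $V$ is a homomorphism on $\SG_o$. For $n\in\SG_o$ and
$\xi\in\SG\rtimes G$ we have $\xi n\xi^{-1}\in\SG_o$ and
$V(\xi n\xi^{-1})=\alpha_\xi(V(n))$.
\end{lemma}

\begin{proof}
The product of the solutions of \eqref{eq:V} for $n$ and $n'$ solves it for
$nn'$, which gives the first claim. The second is clear for $\xi\in G$, so let
$\xi=F\in\SG$. Let $V$ solve \eqref{eq:V} for $n$, and suppress the argument $s$.
Replacing $P$ by $P|_{B_r(o)}$ changes $V$ by $O(r^{-\infty})$, so $V$ is almost
local, uniformly in $s$. By \eqref{eq:quot},
\[
(FnF^{-1})_j=\alpha_F\big(n_j+V^*[F_j,V]\big),
\]
which is $O(|j|^{-\infty})$. Finally,
\[
\frac{d}{ds}\,\alpha_F(V)=i\,\alpha_F(V)\,\alpha_F\Big(P+\sum_jV^*[F_j,V]\Big),
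\]
so $\alpha_F(V)$ solves \eqref{eq:V} for $FnF^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We write $\equiv$ for equality modulo the normal subgroup $\SG_o$.

\emph{Truncating the data.} Choose cones $E_\pm$ with the direction of $\ell_\pm$
in their interiors, and a cone $R$ which is disjoint from $E_-$ and satisfies
$E_+\Subset R$. Put $K_g^\pm=K_g^{E_\pm}$. By Lemma~\ref{lma:trunc},
\[
\sigma_g:=K^-_gK^+_g\,g\equiv\rho_g .
\]
Since chains with disjoint supports commute, we have
\[
\sigma_g\sigma_h\sigma_{gh}^{-1}=y^-_{g,h}\,y^+_{g,h},\qquad
y^\pm_{g,h}:=(K_g^\pm g)(K_h^\pm h)(K_{gh}^\pm gh)^{-1}.
\]
The chain $y^\pm_{g,h}$ is supported in $E_\pm$ and lies in $\SG_{\ell_\pm}$.
Dropping the indices, $y^-y^+=\ups^-\ups^+n$ for some $n\in\SG_o$. Hence
$(\ups^-)^{-1}y^-=\ups^+n\,(y^+)^{-1}$ lies in
$\SG_{\ell_-}\cap\SG_{\ell_+}=\SG_o$, and so $y^+\equiv\ups^+$.

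In any group, $\Delta(r,y)=1$ if $y_{g,h}=r_gr_hr_{gh}^{-1}$. Apply this to
$r_g=K_g^+g$. As $K_g^-$ commutes with all chains supported in $E_+$, we obtain
\begin{equation}\label{eq:exact}
\Delta(\sigma,y^+)=1 .
\end{equation}
In particular $\iota=\Delta(\rho,\ups^+)\equiv1$, so $\omega$ is defined.

\emph{The defects.} The automorphism $\alpha_{\sigma_g}$ differs by an inner one
from $\alpha_{\rho_g}$, which preserves $\Psi$. So it is implemented by a unitary
$W_g$. It preserves $\SA_R$ and thus defines $\theta_g\in\Aut(M_R)$. On
$\SA_{R\setminus E_+}$ it acts as $w_g^A$, and $A\cap(R\setminus E_+)$ differs
from the collar $C_+$ by finitely many sites. Therefore $\theta_g$ is a
$g$-defect up to an inner automorphism. Let $u_{g,h}\in M_R$ and $c$ be as in
\eqref{eq:c}, so that $[c]=\ind(\psi)$. Then $u_{g,h}$ implements
$\alpha_{y^+_{g,h}}$ on all of $\SA$, because the two agree on $\SA_R$ and both
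act trivially outside $R$.

\emph{The comparison.} Let $\Gamma$ be the group of pairs $(\xi,U)$, where
$\xi\in\SG\rtimes G$ and $U$ is a unitary on $\CH$ implementing $\alpha_\xi$. By
Lemma~\ref{lma:V}, the pairs $(n,V(n))$ with $n\in\SG_o$ form a normal subgroup
$\Gamma_o$. The pairs $(1,\lambda)$ give a central copy of $U(1)$ in
$\Gamma/\Gamma_o$. Since $\SA$ acts irreducibly, two pairs with $\xi\equiv\xi'$
differ in $\Gamma/\Gamma_o$ by an element of this $U(1)$.

We evaluate $\Delta$ in $\Gamma/\Gamma_o$ on two families. For $(\sigma_g,W_g)$
and $(y^+_{g,h},u_{g,h})$ the result is $c^{-1}$, by \eqref{eq:exact} and
\eqref{eq:c}. Next take $\rho_g$ and $\ups^+_{g,h}$, paired with their
implementers that fix $\Omega$. The result is a pair $(\iota,U)$ with
$U\Omega=\Omega$. By irreducibility $U=\lambda V(\iota)$ for a phase $\lambda$,
and taking the expectation in $\Omega$ gives $\lambda\omega=1$. So
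$\omega\in U(1)$, and the result is $\omega^{-1}$.

Since $\rho\equiv\sigma$ and $\ups^+\equiv y^+$, the second family is obtained
from the first by multiplying by phases $\mu_g$ and $\mu_{g,h}$. The $\mu_g$
cancel in $\Delta$, and we conclude that
\[
\omega(g,h,k)=c(g,h,k)\,\frac{\mu_{h,k}\,\mu_{g,hk}}{\mu_{gh,k}\,\mu_{g,h}} .
\]
Thus $\omega$ is a cocycle and $[\omega]=[c]=\ind(\psi)$.
\end{proof}

\end{document}
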